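\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\sM}{\mathcal{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathbb{H}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newtheorem*{ques*}{Question}
\newtheorem*{definition*}{Definition}

\begin{document}

\title[Exponential lower bounds for small eigenvalues]{Exponential lower bounds for small eigenvalues of Riemann surfaces for large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

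\begin{abstract}
Let $X_g$ be a closed hyperbolic surface of genus $g$, and let $\sL_k$ be the least length of a multi-geodesic cutting it into $k+1$ pieces. We prove that $\lambda_1(X_g)\geq c\,\sL_1e^{\sL_1/6}/g^2$, which improves the bound of Wu and Xue by an exponential factor. The exponent $\frac16$ cannot be raised above $\frac14$, and raising it at all would improve the classical bound $2\log g$ for the systole. Moreover, for every $1\leq k\leq 2g-3$ and every $\lambda$ below a universal constant, we determine up to universal factors how large $\sL_k$ can be when $\lambda_k(X_g)\leq\lambda$.
\end{abstract}

\maketitle

\section{Introduction}
Let $\sM_g$ be the moduli space of closed oriented hyperbolic surfaces of genus $g\geq2$. We list the Laplace eigenvalues of $X_g\in\sM_g$ with multiplicity as
\[0=\lambda_0(X_g)<\lambda_1(X_g)\leq\lambda_2(X_g)\leq\cdots.\]
By Buser \cite{Bus77}, $\lambda_{2g-3}$ can be arbitrarily small, while $\lambda_{2g-2}>\frac14$ by Otal--Rosas \cite{OR09}. The first $2g-3$ positive eigenvalues are governed by the following lengths.

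\begin{definition*}
For $1\leq k\leq 2g-3$, let $\sL_k(X_g)$ be the least total length of a family of disjoint simple closed geodesics whose complement has at least $k+1$ components.
\end{definition*}

We write $A\prec B$ or $B\succ A$ if $A\leq CB$ for a universal constant $C$, and $A\asymp B$ if $A\prec B\prec A$. The letters $c$ and $C$ denote positive universal constants.

Schoen--Wolpert--Yau \cite{SWY80} (see also Dodziuk--Randol \cite{DR86}) proved that
\[\alpha_k(g):=\inf_{X_g\in\sM_g}\frac{\lambda_k(X_g)}{\sL_k(X_g)}\]
is positive. Wu--Xue \cite{WX21} found its order for $k=1$ by showing that
\begin{equation}\label{WX}
\lambda_1(X_g)\succ\frac{\sL_1(X_g)}{g^2},
\end{equation}
and asked about the other indices. He--Wu \cite{HW22} obtained the same bound for $k=2$ and noted that their proof applies to any fixed $k$. Gross--Lachman--Nachmias \cite{GLN24} proved $\lambda_k\succ k^2/(Ig^2)$, where $I\geq1$ is the mean of $\min\{\mathrm{inj},1\}^{-2}$ over the surface.

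The examples showing that \eqref{WX} is sharp have bounded $\sL_1$, whereas a Weil--Petersson typical surface has $\sL_1\sim2\log g$ \cite{NWX20}. For large $\sL_1$, Cheeger's inequality gives $\lambda_1\succ\sL_1^2/g^2$. We show that the true dependence on $\sL_1$ is exponential.

\begin{theorem}\label{mt-1}
For every $g\geq2$ and every $X_g\in\sM_g$,
\[\lambda_1(X_g)\succ\frac{\sL_1(X_g)}{g^2}\,\exp\Big(\frac{\sL_1(X_g)}{6}\Big).\]
\end{theorem}

The proof also gives $\sL_1(X_g)\leq6\log g+C$; the bound $8\log g+C$ follows from Monk--Thomas \cite{MT20}. To measure the quality of the exponent, put
\[\sigma=\limsup_{g\to\infty}\ \max_{X_g\in\sM_g}\frac{\sys(X_g)}{\log g}.\]
An area comparison gives $\sigma\leq2$, and Buser--Sarnak \cite{BS94} proved $\sigma\geq\frac43$.

\begin{theorem}\label{mt-2}
Along a sequence $g\to\infty$ there are surfaces $\mathcal X_g\in\sM_g$ with
\[\sL_1(\mathcal X_g)\geq(3\sigma-o(1))\log g\quad\text{and}\quad\lambda_1(\mathcal X_g)\prec\frac{\log g}{g}.\]
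So the exponent $\frac16$ in Theorem \ref{mt-1} cannot be replaced by any number larger than $\frac1{3\sigma}\leq\frac14$. In particular it is optimal if $\sigma=2$.
\end{theorem}

Read as a bound on length, the improvement replaces $\sL_1\prec g^2\lambda_1$ by $\sL_1\prec\log(1+g^2\lambda_1)$. In this form we obtain the optimal inequality for every index.

\begin{theorem}\label{mt-3}
There is a universal constant $\lambda_*>0$ with the following property. Let $g\geq2$, $1\leq k\leq2g-3$, $m=2g-2-k$ and $0<\lambda\leq\lambda_*$. Then
\[\sup\big\{\sL_k(X_g);\ X_g\in\sM_g,\ \lambda_k(X_g)\leq\lambda\big\}\ \asymp\ k\lambda+\sum_{j=1}^k\log\Big(1+\frac{m^2\lambda}{j^2}\Big).\]
\end{theorem}

For instance, if $k\leq g$ and $\lambda_k\leq\lambda_*$, this says that
\[g^2\lambda_k\succ\begin{cases}\sL_k&\text{if }\sL_k\leq1,\\ \sL_k^2&\text{if }1\leq\sL_k\leq k,\\ k^2e^{c\,\sL_k/k}&\text{if }\sL_k\geq k.\end{cases}\]
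Some restriction on $\lambda$ is needed: a surface with systole $\asymp\log g$ has $\sL_g\succ g\log g$ and $\lambda_g\prec1$. The theorem also describes $\alpha_k(g)$ over the whole range of indices.

\begin{corollary}\label{cor}
For all $g\geq2$ and $1\leq k\leq2g-3$,
\[\alpha_k(g)^{-1}\asymp(2g-2-k)^2+\sup_{X_g\in\sM_g}\sL_k(X_g).\]
\end{corollary}

Parlier \cite{Par26} proved that $\sL_{2g-3}\prec(g\log g)^{3/2}$, so the first term dominates whenever $2g-2-k\geq(g\log g)^{3/4}$. At the other end, $\alpha_{2g-3}(g)^{-1}$ is comparable to the maximal total pants length, which is at least $g^{7/6-o(1)}$ by Guth--Parlier--Young \cite{GPY11}.

\subsection*{One open question}
Theorems \ref{mt-1} and \ref{mt-2} place the best exponent in $[\frac16,\frac1{3\sigma}]$. We do not determine it, and by Theorem \ref{mt-2} any improvement of $\frac16$ would prove $\sigma<2$.

\begin{ques*}
Is the best exponent in Theorem \ref{mt-1} equal to $\frac1{3\sigma}$?
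\end{ques*}

\subsection*{Plan of the paper}
Section \ref{sec-prel} attaches a weighted graph to a surface, in the spirit of Burger \cite{Bur90}, and introduces tangles, a notion adapted from \cite{MT20}. Section \ref{sec-exp} shows that sets of area up to $ce^{\sL_1/6}$ have long boundary. It combines a count of Moore type with the passage from volume growth to isoperimetry of Coulhon--Saloff-Coste \cite{CSC93}. Theorem \ref{mt-1} follows in Section \ref{sec-mt-1} by rearrangement. Section \ref{sec-tangle} shows that $j$ small eigenvalues force $j+1$ disjoint short tangles. Its tools are Fiedler's ordering of vertices \cite{Fie73}, the spectral kernel as used in \cite{LOG18,GLN24}, and Nash's heat kernel argument \cite{Nas58}. For graphs, related links between small-set expansion and higher eigenvalues appear in \cite{ABS15,KLLOT13}. Section \ref{sec-mt-3} proves the upper bound in Theorem \ref{mt-3}, using the greedy splitting of Saran--Vazirani \cite{SV95}. Section \ref{sec-opti} contains the examples.

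\section{Preliminaries}\label{sec-prel}
Throughout, $X=X_g$. We write $\Vol$ for area, $\ell$ for length and $|S|$ for the cardinality of a finite set.

\subsection{Separating curves and isoperimetry}
A connected subset of $X$ is \emph{elementary} if the image of its fundamental group in $\pi_1(X)$ is abelian, that is, trivial or cyclic.

\begin{lemma}\label{iso}
Let $U$ be a bounded domain with piecewise smooth boundary in $\H$ or in a hyperbolic cylinder, or an elementary such domain in $X$. Then $\Vol(U)\leq\ell(\partial U)$.
\end{lemma}
\begin{proof}
An elementary domain lifts to $\H$ or to a cylinder. In Fermi coordinates the metric there is $d\rho^2+\cosh^2\rho\,dt^2$. The vector field $\tanh\rho\,\partial_\rho$ has divergence $1$ and norm less than $1$, so the divergence theorem applies.
\end{proof}

\begin{lemma}\label{sep}
Let $\Gamma$ be a finite union of disjoint smooth simple closed curves. If $X\setminus\Gamma$ has at least $k+1$ non-elementary components, then $\sL_k(X)\leq\ell(\Gamma)$.
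\end{lemma}
\begin{proof}
Delete the contractible curves, and keep one curve in each remaining isotopy class. Only components lying in discs or annuli disappear, and distinct non-elementary components remain separated. The remaining family is isotopic to a family of disjoint geodesics, which is no longer.
\end{proof}

By these two lemmas, every compact $\Omega\subset X$ with smooth boundary satisfies
\begin{equation}\label{basic}
\ell(\partial\Omega)\geq\min\{\sL_1(X),\Vol(\Omega),\Vol(X\setminus\Omega)\}.
\end{equation}

\subsection{Thick-thin decomposition}
Call a primitive closed geodesic $\gamma$ \emph{short} if $\ell(\gamma)\leq\frac1{10}$. By the Collar Lemma \cite[Chapter 4]{Buser}, short geodesics are simple, and the cylinders
\[T_\gamma=[-\rho_\gamma,\rho_\gamma]\times\R/\Z,\quad ds^2=d\rho^2+\ell(\gamma)^2\cosh^2\rho\,dt^2,\quad\ell(\gamma)\cosh\rho_\gamma=1,\]
are embedded and stay disjoint when widened by $\frac12$. Let $\sA$ be the closure of their complement.

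The injectivity radius of $X$ is uniformly bounded below on $\sA$, and the boundary circles of $\sA$ have length $1$ and curvature at most $1$. So $\sA$ has a triangulation with sides of length at most $1$ whose triangles are uniformly bi-Lipschitz to the unit equilateral triangle. To get one, take the Delaunay triangulation of a fine net containing equally spaced points of $\partial\sA$, and push the boundary chords onto $\partial\sA$.

The \emph{cells} of $X$ are these triangles and the two halves into which $\gamma$ cuts each $T_\gamma$. A \emph{side} is an edge of the triangulation. Every cell has area $\asymp1$ and boundedly many sides. A half-collar has area more than $\frac12$.

\begin{lemma}\label{poincare}
Let $p\in\{1,2\}$, let $e$ be a side of a cell $D$, and let $f_e$ be the mean of a smooth function $f$ on $e$. Then $\int_D|f-f_e|^p\prec\int_D|\nabla f|^p$.
\end{lemma}
\begin{proof}
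On a triangle, and on the outer strip of width $1$ of a half-collar, this is the Poincar\'e inequality on a domain of uniformly bounded geometry. If $u(\rho_\gamma)=0$, then integration by parts and $\sinh\leq\cosh$ give
\[\int_0^{\rho_\gamma}|u|^p\cosh\rho\,d\rho\leq p^p\int_0^{\rho_\gamma}|u'|^p\cosh\rho\,d\rho.\]
Apply this, for each $t$, to $f-f_e$ multiplied by a cutoff which vanishes at $\rho_\gamma$ and equals $1$ off the outer strip.
\end{proof}

By approximation, the case $p=1$ applies to the indicator function of a smooth set $\Omega$, with $\ell(\partial\Omega\cap D)$ on the right.

\subsection{Eigenvalues}
Let $G$ be the graph whose vertices are the cells. Each side gives a \emph{thick edge} of weight $1$ between the two cells it borders. Each short geodesic $\gamma$ gives a \emph{thin edge} of weight $\ell(\gamma)$ between its two half-collars. The degrees of $G$ are uniformly bounded. The \emph{eigenvalues} of $G$, or of an induced subgraph, are those of the form
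\[\sE(u)=\sum_{e=xy}\mathrm{weight}(e)\,|u(x)-u(y)|^2\]
with respect to the $\ell^2$ norm $\|u\|$.

\begin{lemma}\label{compare}
If $\lambda_k(X)\leq\lambda$ and $\lambda$ is below a universal constant, then $G$ has at least $k+1$ eigenvalues in $[0,C\lambda]$.
\end{lemma}
\begin{proof}
Let $\bar f(D)$ be the mean of $f$ on the cell $D$. By Cauchy--Schwarz in $\rho$, the means of $f$ on the two boundary circles of $T_\gamma$ differ by at most $(\frac{\pi}{\ell(\gamma)}\int_{T_\gamma}|\nabla f|^2)^{1/2}$. Together with Lemma \ref{poincare} this gives
\[\sE(\bar f)\prec\int_X|\nabla f|^2,\qquad\int_Xf^2\prec\|\bar f\|^2+\int_X|\nabla f|^2.\]
So on the span of the first $k+1$ eigenfunctions, $f\mapsto\bar f$ is injective and $\sE(\bar f)\prec\lambda\|\bar f\|^2$.
\end{proof}

\subsection{Tangles}
For a set $S$ of cells, let $\partial S$ be the set of \emph{thick} edges with exactly one end in $S$. Let $U_S\subset X$ be the union of the interiors of the cells of $S$ and of the open sides between them. We call $S$ a \emph{tangle} if $U_S$ is connected and non-elementary. Note that $\Vol(U_S)+\ell(\partial U_S)\prec|S|$.

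\begin{lemma}\label{tangle}
There are universal constants $c_0,C_0>0$ such that every nonempty set $S$ of cells with $|\partial S|\leq c_0|S|$ contains a tangle with at most $C_0\log(2|S|)$ cells.
\end{lemma}
\begin{proof}
Suppose $U_B$ is connected and elementary, and $B$ contains $b$ half-collars. Lemma \ref{iso} gives $\Vol(U_B)\leq|\partial B|+\frac b{10}$. Hence $|\partial B|\geq\frac45\Vol(U_B)\geq2c_0|B|$ for a universal $c_0$.

We may assume that $S$ is minimal among nonempty sets with $|\partial S|\leq c_0|S|$. Let $B\subset S$ be as above, and let $e(B)$ count the thick edges from $B$ to $S\setminus B$. Then
\[2e(B)=|\partial B|+|\partial(S\setminus B)|-|\partial S|\geq2c_0|B|+c_0|S\setminus B|-c_0|S|=c_0|B|.\]
So the balls about a fixed cell, in the graph of thick edges on $S$, grow by a definite factor at each step until one of them is a tangle. Call it $B$; its radius $r$ satisfies $r\prec\log(2|S|)$.

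Using a breadth-first tree, we see that $\pi_1(U_B)$ is generated by loops through the central cell, one for each edge outside the tree and one for each half-collar. Each visits at most $2r+2$ cells. Two of them fail to commute in $\pi_1(X)$, and the cells they visit form the required tangle.
\end{proof}

\section{Expansion of small sets}\label{sec-exp}
In this section and the next, $L=\sL_1(X)$ is larger than a sufficiently large universal constant. Since $L\prec\log g$ by \cite{NWX20}, we have $L\leq\Vol(X)$.

Let $U$ be a compact non-elementary domain with smooth boundary. If $X\setminus U$ has a non-elementary component, then $L\leq\ell(\partial U)$ by Lemma \ref{sep}. Otherwise $\Vol(X\setminus U)\leq\ell(\partial U)$ by Lemma \ref{iso}. In both cases $L\leq\ell(\partial U)+\Vol(U)$. Applying this to smooth approximations, we get:
\begin{enumerate}
\item[(a)] every tangle has $\succ L$ cells;
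\item[(b)] every connected non-elementary union of finitely many geodesic segments has length at least $L/2$.
\end{enumerate}

\begin{lemma}\label{ball}
Put $r=\frac L6-1$. Then $\Vol(B(x,r))\succ e^{L/6}$ for every $x\in\sA$. In particular $L\leq6\log g+C$.
\end{lemma}
\begin{proof}
Fix a lift $\tilde x\in\H$. If a deck transformation $\beta$ has translation length $l$ and its axis is at distance $a$ from $\tilde x$, then
\begin{equation}\label{disp}
\sinh\tfrac12\dist(\tilde x,\beta^q\tilde x)=\cosh a\,\sinh\tfrac{|q|l}2.
\end{equation}
Let $\Lambda$ be the group generated by all $\beta\neq1$ with $\dist(\tilde x,\beta^2\tilde x)\leq2r$, that is, with $\cosh a\sinh l\leq\sinh r$.

\emph{The group $\Lambda$ is abelian.} Each generator is carried by a segment from $x$ together with a geodesic loop at its other end, of total length at most $r+1$. Indeed, if $l\geq1$, go to the axis and around it; here $a+l\leq r+1$. If $l<1$, move towards the axis until the distance $a'$ to it satisfies $l\cosh a'\leq1$. If we move at all, then $e^{a-a'}\leq2l\cosh a\leq e^r$, and the loop at the endpoint has length at most $1$. Since $2r+2<L/2$, any two generators commute by (b).

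\emph{The ball of radius $r$ about the image of $\tilde x$ in $\H/\Lambda$ maps at most two-to-one to $X$.} Let $\gamma_1\tilde y,\gamma_2\tilde y,\gamma_3\tilde y$ be distinct points of one orbit in $B(\tilde x,r)$. The three segments joining them to $\tilde x$ have total length at most $3r<L/2$. By (b), the elements $\gamma_i\gamma_j^{-1}$ are powers of a single $\beta$. One of them is $\beta^q$ with $|q|\geq2$, and it moves $\tilde x$ by at most $2r$. By \eqref{disp} we have $\beta\in\Lambda$, so the three points coincide in $\H/\Lambda$.

Let $v(s)$ be the area of the concentric ball of radius $s$ in $\H/\Lambda$. Then $v(1)\succ1$ because $x\in\sA$, and $v'\geq v$ almost everywhere by Lemma \ref{iso}. So $\Vol(B(x,r))\geq\frac12v(r)\succ e^r$.
\end{proof}

Fix $W\asymp e^{L/6}$ such that $\Vol(B(x,r))\geq2W$ for all $x\in\sA$.

\begin{proposition}\label{expansion}
There is a universal $c_1>0$ such that every compact $\Omega\subset X$ with smooth boundary satisfies:
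\begin{enumerate}
\item $\ell(\partial\Omega)\succ\Vol(\Omega)$ if $\Vol(\Omega)\leq e^{c_1L}$;
\item $\ell(\partial\Omega)\succ\Vol(\Omega)/L$ if $\Vol(\Omega)\leq W$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $S$ be the set of cells more than half covered by $\Omega$, so that $|S|\prec\Vol(\Omega)$. We use Lemma \ref{poincare} with $f=1_\Omega$. On a cell $D\notin S$ it gives $\Vol(\Omega\cap D)\prec\ell(\partial\Omega\cap D)$. If $D\in S$ and $D'\notin S$ share a side $e$, it gives
\[\ell(\partial\Omega\cap(D\cup D'))\succ(1-f_e)+f_e=1.\]
Hence $\Vol(\Omega)\prec|S|+\ell(\partial\Omega)$ and $|\partial S|\prec\ell(\partial\Omega)$. If $c_1$ is small, then (a) and Lemma \ref{tangle} give $|S|\prec|\partial S|$.

(2) Let $x\in\Omega\cap\sA$. The set $B(x,r)\setminus\Omega$ has area at least $W$. It is covered by those geodesic segments of length $r$ from $x$ which meet $\partial\Omega$. So their directions have angular measure at least $W/\cosh r\succ1$. On the other hand, by invariance of the Liouville measure, the unit vectors whose segment of length $r$ meets $\partial\Omega$ have measure at most $4r\,\ell(\partial\Omega)$. Thus $\Vol(\Omega\cap\sA)\prec L\,\ell(\partial\Omega)$.

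If $D$ is a half-collar and $D'$ is an adjacent triangle, then Lemma \ref{poincare} for their common side gives
\[\Vol(\Omega\cap D)\prec\Vol(\Omega\cap D')+\ell(\partial\Omega\cap(D\cup D')).\]
Summing over the half-collars finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{mt-1}}\label{sec-mt-1}
If $L$ is bounded by a universal constant, the theorem is \eqref{WX}. So we keep the assumptions of Section \ref{sec-exp}.

Let $f$ be a first eigenfunction and put $A=\frac12\Vol(X)$. Since $f$ is real analytic and nonconstant, its level sets have zero area and it has finitely many critical values. For $0<a\leq A$ define $u(a)$ by $\Vol\{f>u(a)\}=a$, and let $P(a)$ be the length of $\{f=u(a)\}$. We ignore the finitely many critical levels. By \eqref{basic},
\begin{equation}\label{P1}
P(a)\geq\min\{a,L\}.
\end{equation}
Put $\phi(s)=s$ for $s\leq e^{c_1L}$ and $\phi(s)=s/L$ otherwise. Proposition \ref{expansion}, applied to the region between two levels, gives
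\begin{equation}\label{P2}
P(a)+P(b)\succ\phi(|a-b|)\qquad\text{if }|a-b|\leq W.
\end{equation}

Let $I\subset[L,A]$ be an interval of length at most $W$, and choose $b\in I$ with $P(b)\leq2\inf_IP$. By \eqref{P1} and \eqref{P2}, $P(a)\succ\max\{L,\phi(|a-b|)\}$ on $I$. Therefore
\[\int_I\frac{da}{P(a)^2}\prec\int_0^L\frac{ds}{L^2}+\int_L^\infty\frac{ds}{s^2}+\int_{e^{c_1L}}^\infty\frac{L^2\,ds}{s^2}\prec\frac1L.\]
Since $A\geq W$, at most $2A/W$ such intervals cover $[L,A]$. Using \eqref{P1} below $L$, and $L\leq2A$, we obtain
\[B:=\sup_{0<a<A}\ a\int_a^A\frac{ds}{P(s)^2}\prec1+\frac{A^2}{LW}\prec\frac{A^2}{LW}.\]
The weighted Hardy inequality of Muckenhoupt \cite{Muc72} states that
\[\int_0^A(u(a)-u(A))^2\,da\leq4B\int_0^AP(a)^2u'(a)^2\,da.\]
By the coarea formula and Cauchy--Schwarz, the last integral is at most the energy of $f$ on $\{f>u(A)\}$. The same argument applies to $-f$. Adding the two estimates and using $\int_Xf=0$, we get
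\[\int_Xf^2\leq\int_X(f-u(A))^2\prec\frac{A^2}{LW}\int_X|\nabla f|^2.\]
Hence $\lambda_1(X)\succ LW/A^2\asymp Le^{L/6}/g^2$. \qed

\section{Small eigenvalues and disjoint tangles}\label{sec-tangle}
A \emph{part} is an induced subgraph $H$ of $G$ which no thick edge leaves. A \emph{cut} of $H$ is a division of its vertices into two nonempty sets, and its weight is the total weight of the edges between them.

In this section $H$ is a connected part with $n$ vertices, and $\varphi_1,\dots,\varphi_j$ are orthonormal eigenfunctions of $H$ with eigenvalues in $(0,\lambda]$, where $j\geq1$. Put
\[\Pi(x,y)=\sum_{i=1}^j\varphi_i(x)\varphi_i(y),\qquad\omega(x)=\Pi(x,x),\qquad\text{so that}\quad\sum_x\omega(x)=j.\]

Fix $x$ and let $f=\Pi(x,\cdot)$. Then $f(x)=\|f\|^2=\omega(x)$, $\sE(f)\leq\lambda\omega(x)$ and $\sum_yf(y)=0$. Order the vertices as $y_1,\dots,y_n$ so that $f$ is nonincreasing. Let $\delta_i=f(y_i)-f(y_{i+1})$, and let $b_i$ be the weight of the cut between $S_i=\{y_1,\dots,y_i\}$ and its complement. The square of a sum of nonnegative terms is at least the sum of their squares, so
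\begin{equation}\label{fiedler}
\sum_{i<n}b_i\delta_i^2\leq\sE(f)\leq\lambda\omega(x).
\end{equation}

\begin{lemma}\label{density}
If all cuts of $H$ have weight at least $t$, then $\omega\leq2\sqrt{\lambda/t}$. Hence $j\leq2n\sqrt{\lambda/t}$.
\end{lemma}
\begin{proof}
Since $f(y_n)\leq0$, telescoping and \eqref{fiedler} give
\[\omega(x)^2\leq f(y_1)^2\leq2\sum_{i<n}|f(y_i)|\,\delta_i\leq2\omega(x)\sqrt{\lambda/t}.\qedhere\]
\end{proof}

\begin{lemma}\label{nash}
Let $V\geq2$, and let $S$ be a set of vertices of $H$ such that $|\partial B|\geq c_0|B|$ for all $B\subset S$ with $|B|\leq V$. Then the restriction of $\sE$ to functions supported in $S$ has at most $3|S|V^{-1/2}$ eigenvalues below a universal constant $c_2>0$.
\end{lemma}
\begin{proof}
Let $u\geq0$ be supported on at most $V$ points of $S$. Summing the hypothesis over the superlevel sets of $u^2$ and using Cauchy--Schwarz gives $\|u\|^2\leq C_1\sE(u)$ with $C_1$ universal. Now let $v\geq0$ be supported in $S$ with $\sum v\leq1$. Taking $u=(v-1/V)_+$ we get
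\[\|v\|^2\leq C_1\sE(v)+2/V.\]
Let $\Delta_S\geq0$ be the operator of the restricted form. The inequality applies to $v_t=e^{-t\Delta_S}1_{\{y\}}$ for $y\in S$. Since $\frac d{dt}\|v_t\|^2=-2\sE(v_t)$, it gives $\|v_t\|^2\leq e^{-2t/C_1}+2/V$. At $t=\frac12C_1\log V$ we obtain $\operatorname{tr}e^{-2t\Delta_S}\leq3|S|/V$. Each eigenvalue below $c_2=1/(2C_1)$ contributes at least $V^{-1/2}$ to this trace.
\end{proof}

\begin{proposition}\label{many}
Suppose that all cuts of $H$ have weight at least $1$, and that $\lambda$ is below a universal constant. Put $K=n\sqrt\lambda/j$. Then $H$ contains $j+1$ disjoint tangles, each with $\prec\log(2+K)$ cells.
\end{proposition}
\begin{proof}
By Lemma \ref{density}, $\omega\leq2\sqrt\lambda$ and $K\geq\frac12$. Call $V\geq2$ \emph{deficient} if $H$ does not contain $j+1$ disjoint tangles with at most $C_0\log(2V)$ cells each. In that case let $Z_V$ be the union of a maximal disjoint family of such tangles. By Lemma \ref{tangle},
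\begin{equation}\label{Z}
|Z_V|\prec j\log V,\qquad|\partial B|\geq c_0|B|\ \text{ if }|B|\leq V\text{ and }B\cap Z_V=\emptyset.
\end{equation}
As the degrees are bounded, it follows that
\begin{equation}\label{Z2}
|B|\prec|\partial B|+|B\cap Z_V|\qquad\text{whenever }|B|\leq V.
\end{equation}
It suffices to find $V\prec K^{20}$ which is not deficient. This follows from the two steps below.

\smallskip
\emph{Step 1. For a large universal $C_2$, if $V=\lceil C_2K^4\rceil$ is deficient, then $n/j\prec K^5$.}

Write $Z=Z_V$. Fix $x$ with $\omega(x)>0$, and order the vertices as above. Let $I\subset[1,n-1]$ be a block of at most $V$ consecutive indices, and let $z$ be the number of $i\in I$ with $y_i\in Z$. Suppose $i<i'$ lie in $I$ and $b_i,b_{i'}\leq\sqrt V$. Then $B=S_{i'}\setminus S_i$ has $|\partial B|\leq2\sqrt V$, so $i'-i\prec\sqrt V+z$ by \eqref{Z2}. Thus $b_i>\sqrt V$ for all but $C(\sqrt V+z)$ indices of $I$. Since every $b_i\geq1$, we get $\sum_{i\in I}b_i^{-1}\prec\sqrt V+z$. Summing over blocks, for every $a<n$,
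\begin{equation}\label{res}
\sum_{i\leq a}b_i^{-1}\prec\sqrt V+\frac a{\sqrt V}+|S_a\cap Z|.
\end{equation}
Choose $a$ so that $S_a=\{f>\omega(x)/2\}$. Then $1\leq a<n$, and
\[a\leq\frac4{\omega(x)},\qquad|S_a\cap Z|\leq\frac4{\omega(x)^2}\sum_{y\in Z}\Pi(x,y)^2,\qquad\sum_{i\leq a}\delta_i\geq\frac{\omega(x)}2.\]
By Cauchy--Schwarz and \eqref{fiedler}, $\omega(x)\leq4\lambda\sum_{i\leq a}b_i^{-1}$. So \eqref{res} gives
\[\omega(x)^3\prec\lambda\Big(\sqrt V\,\omega(x)^2+\frac{\omega(x)}{\sqrt V}+\sum_{y\in Z}\Pi(x,y)^2\Big).\]
We sum over $x$. The left side is at least $j^3/n^2=\lambda jK^{-2}$ by H\"older's inequality. On the right we use $\sum_x\Pi(x,y)^2=\omega(y)\leq2\sqrt\lambda$ and $|Z|\prec j\sqrt V$. The result is
\[K^{-2}\prec\sqrt{V\lambda}+V^{-1/2}.\]
For large $C_2$ the last term is absorbed on the left. Then $\lambda^{-1/2}\prec K^4$, and $n/j=K\lambda^{-1/2}\prec K^5$.

\smallskip
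\emph{Step 2. Put $s_0=\frac14\sqrt{j/n}$. Then $s_0^{-8}=4^8(n/j)^4$ is not deficient.}

Suppose it is. Then every smaller $V\geq2$ is deficient too. Let $F=(\varphi_1,\dots,\varphi_j)$, an $\R^j$-valued function with $|F|^2=\omega$ and $\sE(F)\leq\lambda j$. Fix a Lipschitz function $0\leq\psi\leq1$ which equals $1$ on $[1,2]$ and vanishes outside $(\frac12,4)$. Let $s$ run over the integer powers of $2$ in $[s_0,\sqrt2\lambda^{1/4}]$, and put $F_s=\psi(|F|/s)F$.

The maps $w\mapsto\psi(|w|/s)w$ are uniformly Lipschitz, and at most four of them are nonzero at any $w$. The vertices with $|F|<2s_0$ contribute at most $j/4$ to $\sum\omega$. Hence
\begin{equation}\label{ims}
\sum_s\sE(F_s)\prec\lambda j,\qquad\sum_s\|F_s\|^2\geq\tfrac34j.
\end{equation}

Fix $s$ and put $V=s^{-8}$. Let $S$ be the support of $F_s$ with $Z_V$ removed, and let $F_s'=1_SF_s$. Since $|F_s|\leq4s$, \eqref{Z} gives
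\[\|F_s\|^2\leq\|F_s'\|^2+Cjs^2\log\tfrac1s,\qquad\sE(F_s')\prec\sE(F_s)+js^2\log\tfrac1s.\]
Also $|S|\leq4j/s^2$. By \eqref{Z} and Lemma \ref{nash}, the operator $\Delta_S$ has at most $12js^2$ eigenvalues below $c_2$.

The components of $F_s'$ are $\eta\varphi_1,\dots,\eta\varphi_j$ for a single function $0\leq\eta\leq1$. For any unit vector $v$, Bessel's inequality gives $\sum_i\langle\eta\varphi_i,v\rangle^2\leq1$. Expanding in eigenfunctions of $\Delta_S$, we get $\|F_s'\|^2\leq12js^2+\sE(F_s')/c_2$. Therefore
\[\|F_s\|^2\prec\sE(F_s)+js^2\log\tfrac1s.\]
Summing over $s$ and using \eqref{ims} gives $1\prec\lambda+\sqrt\lambda\log\frac1\lambda$. This is false for small $\lambda$.
\end{proof}

\section{Proof of the upper bound in Theorem \ref{mt-3}}\label{sec-mt-3}
Let $\lambda_k(X)\leq\lambda\leq\lambda_*$ and put $J=m\sqrt\lambda$. By Lemma \ref{compare}, $G$ has at least $k+1$ eigenvalues in $[0,\lambda']$ with $\lambda'=C\lambda$.

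A connected part $H$ corresponds to a subsurface cut out by short geodesics. Let $\chi_H\geq1$ be the absolute value of its Euler characteristic, so that $H$ has $\asymp\chi_H$ vertices. Let $N_H$ be the number of eigenvalues of $H$ in $(0,\lambda']$. If $\chi_H=1$, then $H$ has boundedly many vertices and is connected by thick edges. In that case $N_H=0$ for small $\lambda_*$, by Lemma \ref{density}. So whenever all cuts of $H$ have weight at least $t$, that lemma gives
\[N_H\prec(\chi_H-1)\sqrt{\lambda/t}.\]

Suppose that $G$ is divided into $k+1-j$ connected parts, where $j\geq1$, and that all their cuts have weight at least $t$. Deleting the edges between parts does not increase any eigenvalue, so $\sum_HN_H\geq j$. Also $\sum_H(\chi_H-1)=m+j-1$. Hence
\begin{equation}\label{count}
j\prec(m+j)\sqrt{\lambda/t}.
\end{equation}

We start with the single part $G$. As long as there are at most $k$ parts and some part has a cut of weight less than $1$, we split along a cut of least weight among all parts. Such a cut consists of thin edges, so its weight is the length of a multi-geodesic. By minimality its two sides are connected parts. If it is made when there are $k+1-j$ parts, then by \eqref{count} its weight $t$ satisfies
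\[t\prec\min\Big\{1,\ \lambda+\frac{J^2}{j^2}\Big\}\prec\lambda+\log\Big(1+\frac{J^2}{j^2}\Big).\]
Each $j\in[1,k]$ occurs at most once. So the union $\Gamma_0$ of all the geodesics that we cut satisfies
\begin{equation}\label{G0}
\ell(\Gamma_0)\prec k\lambda+\sum_{j=1}^k\log\Big(1+\frac{J^2}{j^2}\Big).
\end{equation}
If the process reaches $k+1$ parts, we are done.

Otherwise it stops at $k+1-j$ parts with $j\geq1$, and all their cuts have weight at least $1$. For small $\lambda_*$, \eqref{count} gives $j\prec J\leq m$. Choose integers $0\leq j_H\leq N_H$ with sum $j$. In each part with $j_H\geq1$, Proposition \ref{many} provides $j_H+1$ disjoint tangles. These parts have $\chi_H\geq2$, so their total number of vertices is $\prec m+j\prec m$. By concavity of the logarithm, the total number of cells in the tangles is
\begin{equation}\label{G1}
\prec\sum_{j_H\geq1}j_H\log\Big(2+\frac{|H|\sqrt{\lambda'}}{j_H}\Big)\leq j\log\Big(2+\frac{CJ}j\Big)\prec\sum_{i=1}^j\log\Big(1+\frac{J^2}{i^2}\Big).
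\end{equation}
The last step uses $j\prec J$.

For each of these tangles $T$, shrink $U_T$ slightly to a compact domain with smooth boundary, and add this boundary to $\Gamma_0$. The complement of the resulting family of disjoint curves has at least $j_H+1$ non-elementary components in each part. That makes at least $k+1$ in all. Lemma \ref{sep}, \eqref{G0} and \eqref{G1} give the upper bound. \qed

\section{Optimal examples}\label{sec-opti}
We use twice that the $j$-th positive eigenvalue of the path with $N$ vertices is $4\sin^2\frac{\pi j}{2N}\asymp j^2/N^2$.

\subsection{Chains of pants}
The first family is a variant of the one in \cite[Section 5]{WX21}.

\begin{lemma}\label{pants}
For $1\leq j\leq k\leq 2g-3$ and $0<l\leq\frac1{10}$, there is $X\in\sM_g$ with $\sL_k(X)\geq jl$ and $\lambda_k(X)\prec lj^2/(m+j)^2$.
\end{lemma}
\begin{proof}
Glue pairs of pants $P_1,\dots,P_{2g-2}$ in a row. Consecutive ones share one and two cuffs alternately, and each end piece has two of its cuffs glued together. Put $N=m+j$. Give a very small length $l'$ to the cuffs bordering some $P_a$ with $a>N$, and length $l$ to the others.

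The cuffs of length $l'$ cut $X$ into $k+1-j$ pieces. Every other simple closed geodesic has length at least $l$, by the Collar Lemma. Each added curve creates at most one new piece, so $\sL_k(X)\geq jl$.

Consider functions equal to a constant $u_a$ on $P_a\cap\sA$ and harmonic on the collars. Their squared norm is $\succ\sum u_a^2$. Their energy is
\[\prec l\sum_{a<N}(u_a-u_{a+1})^2+l'\sum_{a\geq N}(u_a-u_{a+1})^2.\]
At $l'=0$ this form has kernel of dimension $k+1-j$, so its eigenvalue of index $k$ is $\asymp lj^2/N^2$. The min-max principle gives the claim for small $l'$.
\end{proof}

\subsection{Chains with large systole}

\begin{lemma}\label{chain}
Let $Y\in\sM_h$ have systole $R$, larger than a universal constant. For all integers $N\geq2$ and $0\leq i\leq N/2$ there is $X\in\sM_{Nh+i}$ with
\[\sys(X)\geq R-4,\qquad\lambda_k(X)\prec\frac{Rk^2}{hN^2}\quad(1\leq k<N).\]
\end{lemma}
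\begin{proof}
Choose equally spaced points $p_1,\dots,p_6$ on a circle of radius $R/4$ in $Y$. Their mutual distances in $Y$ are at least $R/2-2$. The chords $p_1p_2$, $p_3p_4$, $p_5p_6$ have length at most $R/2$ and mutual distance $\succ1$.

Take copies $Y_1,\dots,Y_N$ of $Y$. Slit $Y_a$ and $Y_{a+1}$ and glue them crosswise, along the first chord for odd $a$ and along the second for even $a$. For $a=1,3,\dots,2i-1$, also do so along the third chord. This gives a connected branched cover $X\to Y$ of genus $Nh+i$. By the Schwarz--Pick lemma, the hyperbolic metric of the Riemann surface $X$ dominates the pulled-back metric. Dirichlet energy is conformally invariant, so it suffices to prove both bounds in the pulled-back metric.

A shortest noncontractible loop is geodesic away from the ramification points. If it passes through such points at most once, it projects to a geodesic loop in $Y$ and has length at least $R$. Otherwise it contains two segments which project to nonconstant geodesics with ends in $\{p_1,\dots,p_6\}$. Then its length is at least $R-4$.

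Given $u\in\R^N$, take the function equal to $u_a$ on $Y_a$, except near the slits. Near a slit joining $Y_a$ to $Y_{a+1}$, interpolate linearly in the distance, over a fixed small width, to the value $\frac12(u_a+u_{a+1})$ on the slit. These neighbourhoods have area $\prec R\prec\log h$. So the energy is $\prec R\sum(u_a-u_{a+1})^2$, and the squared norm is $\succ h\sum u_a^2$. The min-max principle finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{mt-3}]
Let $\Sigma$ be the supremum in the theorem, and let $J=m\sqrt\lambda$. Comparison with an integral gives
\[\sum_{j=1}^k\log\Big(1+\frac{J^2}{j^2}\Big)\prec\min\Big\{J^2,\ J,\ k\log\Big(2+\frac Jk\Big)\Big\}.\]
Lemma \ref{pants} with $l=c\min\{1,\lambda(m+j)^2/j^2\}$ shows that
\[\Sigma\succ j\min\{1,\lambda(m+j)^2/j^2\}\qquad(1\leq j\leq k).\]
The choice $j=k$ gives $\Sigma\succ k\lambda$. If $J\leq1$, the choice $j=1$ gives $\Sigma\succ J^2$. If $J\geq1$, the choice $j=\min\{k,\lfloor J\rfloor\}$ gives $\Sigma\succ\min\{k,J\}$.

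It remains to prove $\Sigma\succ k\log K$ when $K=J/k$ exceeds a large universal constant. Put $h=\lfloor K^{1/3}\rfloor$ and $N=\lfloor g/h\rfloor$. Since $K\leq2g/k$, we have $N\geq kh^2/4$. So $k<N$, and $i=g-Nh$ is at most $N/2$. Every large genus $h$ contains a surface of systole at least $\log h-12\log\log h$, by Cai \cite{Cai26}; any logarithmic bound would do here. Lemma \ref{chain} then gives $X\in\sM_g$ with
\[\sL_k(X)\geq k\sys(X)\succ k\log K,\qquad\lambda_k(X)\prec\frac{k^2h\log h}{g^2}\prec\frac{h\log h}{K^2}\,\lambda.\]
For large $K$ this implies $\lambda_k(X)\leq\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Put $M_k=\sup_{\sM_g}\sL_k$. Lemma \ref{pants} with $j=k$ gives $M_k\succ k$. If $\lambda_k\leq\lambda_*$, then Theorem \ref{mt-3} gives $\sL_k\prec(k+m^2)\lambda_k$. Otherwise $\sL_k\leq M_k\lambda_k/\lambda_*$. So $\alpha_k(g)^{-1}\prec m^2+M_k$.

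Conversely, Lemma \ref{pants} with $j=1$ gives $\alpha_k(g)^{-1}\succ m^2$. Each piece of a pants decomposition contains an embedded disc of radius $\frac12\log3$. So $\lambda_{2g-3}\prec1$, and $\alpha_k(g)^{-1}\succ M_k$.
\end{proof}

\subsection{Surfaces with long separating curves}

\begin{lemma}\label{spine}
Let $\sys(X)\geq R$ with $R$ large. If $M\subset X$ is a connected subsurface with nonempty geodesic boundary and $|\chi(M)|\leq R^2$, then $\ell(\partial M)\geq3R-C\log^2R$.
\end{lemma}
\begin{proof}
Let $w$ be the largest distance from a point of $M$ to $\partial M$. An embedded disc of radius $\min\{w,R/2\}$ lies in $M$, so comparing areas gives $w\prec\log R$.

The cut locus of $\partial M$ is a geodesic graph onto which $M$ deformation retracts. Its degrees are at least $3$, so it has at most $2R^2$ vertices. Each edge $e$ projects, on its two sides, to two intervals of $\partial M$ of equal length $l_e$, and these intervals tile $\partial M$. Thus $\sum l_e=\frac12\ell(\partial M)$ and $\ell(e)\leq l_e+2w$.

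Combinatorial balls in this graph grow exponentially until they contain two independent cycles. So there is a theta graph, dumbbell or figure eight in it with $\prec\log R$ edges. All its cycles have length at least $R$, so its length is at least $\frac32R$. Hence $\frac32R\leq\frac12\ell(\partial M)+C\log^2R$.
\end{proof}

\begin{lemma}\label{triple}
Let $Y\in\sM_h$ satisfy $\sys(Y)\geq R$ and $h\leq e^R$, with $R$ large. Then $Y$ has a connected triple cover $X$ with $\sL_1(X)\geq3R-C\log^2R$.
\end{lemma}
\begin{proof}
Consider the unions $\xi$ of one or two closed geodesics of $Y$ of total length less than $3R$. There are $\prec he^{3R}$ closed geodesics shorter than $3R$ by \cite[Lemma 6.6.4]{Buser}, so there are $\prec e^{8R}$ such unions. Each $\xi$ is covered by seven geodesic arcs shorter than $R/2$, and two such arcs cross at most once. So $Y\setminus\xi$ has boundedly many components and corners. By Gauss--Bonnet, a component of genus $q$ has area at most $4\pi q+C$. Call it \emph{large} if $q\geq R^{3/2}$. The other components have total area $\prec R^{3/2}$.

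A uniformly random homomorphism $\pi_1(Y)\to\Z/3$ is trivial on a given large component with probability at most $3^{-2R^{3/2}}$. So some nonzero homomorphism is nontrivial on every large component of every $Y\setminus\xi$. Let $p:X\to Y$ be its triple cover. Then large components have connected preimages.

Suppose that a shortest separating multi-geodesic $\Gamma$ of $X$ has length less than the bound in Lemma \ref{spine}. It has at most two components, so $\xi=p(\Gamma)$ is one of the unions above. It cuts $X$ into two sides $M$ and $M'$, and both have area more than $2\pi R^2$ by Lemma \ref{spine}.

The function $\nu(y)=|p^{-1}(y)\cap M|$ is constant on each component of $Y\setminus\xi$, and equals $0$ or $3$ on each large one. By the area bounds, both values occur on large components. So for $i=1,2,3$ the boundary of $\{\nu\geq i\}$ separates two subsurfaces of positive genus. It therefore contains a noncontractible cycle and has length at least $R$. The three boundary lengths add up to the total variation of $\nu$, which is at most $\ell(\Gamma)<3R$. This is a contradiction.
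\end{proof}

\begin{proof}[Proof of Theorem \ref{mt-2}]
Choose $Y\in\sM_h$, along a sequence $h\to\infty$, with systole $R=(\sigma+o(1))\log h$. Lemma \ref{chain} with $N=2$ and $i=0$ gives a surface of genus $2h$, systole at least $R-4$, and $\lambda_1\prec R/h$. Since $\sigma>1$, Lemma \ref{triple} applies to it with $R-4$ in place of $R$. The triple cover $\mathcal X_g$ has genus $g=6h-2$ and $\sL_1\geq(3\sigma-o(1))\log g$. Eigenfunctions lift to covers, so $\lambda_1(\mathcal X_g)\prec\log g/g$.

Finally, if Theorem \ref{mt-1} holds with exponent $a>0$, then these surfaces give $g^{3\sigma a-o(1)}\prec g\log g$. Hence $a\leq\frac1{3\sigma}$.
\end{proof}

\end{document}
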